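\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
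\DeclareMathOperator{\rk}{rk}

\title{Unramified liftings with different Hodge numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime \(p\) we construct a smooth projective variety over \(\FF_p\)
with two liftings to \(\ZZ_p\) whose generic fibres have different Hodge
numbers. This answers a question of Shizhang Li. The liftings can be made to
agree modulo any given power of \(p\).
\end{abstract}

\maketitle

\section{Introduction}

If two smooth proper schemes over \(W(k)\) have the same special fibre, must
their generic fibres have the same Hodge numbers? Li found threefolds over
ramified bases, such as \(\ZZ_p[\zeta_p]\) for \(p\geq 5\), for which this fails
\cite[Proposition 2.3]{Li18}. He asked whether it can fail over \(W(k)\) itself
\cite[Question 3.12]{Li18}. The results over \(W(k)\) that we know of all give
conditions under which it does not fail: small cohomological degree
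\cite{FM,Kato,Li22}, or hypotheses that include torsion-free crystalline
cohomology \cite{Li18,Yang}. We show that it fails for every \(p\), and that
knowing the lifting modulo \(p^n\) does not help.

\begin{theorem}\label{main}
Let \(p\) be a prime, let \(n\geq 1\) and \(r\geq 2\), and let
\(d\geq 4p^{4n-1}\). There are smooth projective \(\ZZ_p\)-schemes
\(\cX_1,\dots,\cX_r\) of relative dimension \(d\) such that
\begin{enumerate}
\item their reductions modulo \(p^n\) are all isomorphic;
\item their generic fibres have pairwise different Hodge diamonds;
\item their geometric generic fibres are connected and simply connected.
\end{enumerate}
\end{theorem}

Base change gives such examples over every complete discrete valuation ring of
mixed characteristic. We deduce Theorem~\ref{main} in Subsection~\ref{Zp} from
the next statement, in which a birational invariant changes.

\begin{theorem}\label{outer}
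For every prime \(p\) and every \(n\geq 1\) there is an integer
\(N\leq 4p^{4n-1}-4\) with the following property. For each \(d>N\) there are a
finite field \(k\) of characteristic \(p\) and smooth projective
\(W(k)\)-schemes \(\cB_1,\cB_2\) of relative dimension \(d\), with geometrically
connected fibres and isomorphic modulo \(p^n\), whose generic fibres satisfy
\[
  h^{0,N}(B_1)\neq h^{0,N}(B_2).
\]
For \(p=2\) and \(n=1\) one can take \(N=3\), which gives fourfolds.
\end{theorem}

The proof occupies Section~\ref{examples} and Subsection~\ref{two}. We do not
determine the smallest dimension of an example over \(W(k)\). It lies between
\(\max(3,p)\) and \(4p^3\), and it is \(3\) or \(4\) when \(p=2\); see
Subsection~\ref{final}.

As in \cite{Li18}, the discrepancy comes from a cyclic \(p\)-group whose
characters become indistinguishable in characteristic \(p\). Since \(W(k)\) has
too few roots of unity, we replace characters by lattices that are congruent
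modulo \(p^n\) but not rationally isomorphic. The main step is a Bertini theorem
for a wild action (Proposition~\ref{bertini}). It places twists of these
lattices in the tangent spaces at the fixed points of two smooth complete
intersections. The fixed points are defined only over a ramified extension,
although the complete intersections are not ramified. The passage to free
quotients is the construction of Godeaux and Serre \cite{Serre}, and the passage
to simply connected examples follows a suggestion of Starr recorded in
\cite[Remark 3.11]{Li18}.

\section{Examples over Witt vectors}\label{examples}

Fix \(p\) and \(n\geq 1\). Let \(O=\bigcup_f W(\FF_{p^f})\), a discrete valuation
ring with residue field \(\kappa=\overline{\FF}_p\), and let \(K\) be its
fraction field. We construct both liftings at once by working over
\[
  \Lambda=\{(a,b)\in O\times O : a\equiv b \bmod p^n\}.
\]
This is a noetherian local ring with residue field \(\kappa\). For a scheme or
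module over \(\Lambda\), the subscript \(0\) denotes base change to \(\kappa\),
and the subscripts \(1,2\) denote base change along the two projections
\(\Lambda\to O\). Thus a \(\Lambda\)-scheme \(\cX\) gives two \(O\)-schemes
\(\cX_1,\cX_2\) that are isomorphic modulo \(p^n\). Their generic fibres are
written \(X_1,X_2\). For a finite group \(\Gamma\) we put
\(\Tr_\Gamma=\sum_{\sigma\in\Gamma}\sigma\).

We begin with the lattices. The statement is elementary, and we claim no novelty
for it. Put
\[
  A=(x-1)^{p^n},\qquad A'=(x^p-1)^{p^{n-1}}.
\]
These are distinct polynomials of degree \(p^n\), congruent modulo \(p^n\).

\begin{proposition}\label{lattices}
Let \(M=p^{3n-1}\). There are matrices \(\gamma_1,\gamma_2\) over \(\ZZ_p\), of
size \((p^n+2p^{n-1})M-p^n\), such that \(\gamma_1^M=\gamma_2^M=1\),
\(\gamma_1\equiv\gamma_2\bmod p^n\), and
\[
  \det(x-\gamma_1)/\det(x-\gamma_2)=A/A'.
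\]
\end{proposition}

\begin{proof}
Write \([a]\) for the \(\ZZ_p[x]\)-module \((\ZZ/p^n)[x]/(a)\). Suppose that
\(a,b,D\in\ZZ_p[x]\) are monic and that \(ab-D=p^{2n}w\) with \(w\in\ZZ_p[x]\).
Let \(L(a,b;D)\) be the cokernel of
\[
  \begin{pmatrix} a & p^n\\ p^nw & b\end{pmatrix}
  \colon \ZZ_p[x]^2\longrightarrow \ZZ_p[x]^2 .
\]
The determinant is \(D\). So the cokernel is killed by \(D\), and the matrix is
injective modulo \(p\). Hence \(L(a,b;D)\) is finite free over \(\ZZ_p\), and
\(x\) acts on it with characteristic polynomial \(D\). Its reduction modulo
\(p^n\) is \([a]\oplus[b]\).

From now on let \(D=x^M-1\). We have \(x^{p^n}\equiv 1\) modulo \((p,A)\), and
raising to the power \(p^{2n-1}\) gives \(D\in(p^{2n},A)\). Write
\(A=f_1\cdots f_s\) as a product of cyclotomic polynomials, each of which
divides \(D\), and put \(a_j=f_1\cdots f_j\) and \(a_0=1\). Euclidean division
gives monic polynomials \(b_j\) with \(D\equiv a_jb_j\bmod p^{2n}\). Cancelling
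the monic polynomial \(f_j\), we get \(D/f_j\equiv a_{j-1}b_j\bmod p^{2n}\). Set
\[
  L_+=\bigoplus_{j=1}^s L(a_j,b_j;D),\qquad
  L_-=\bigoplus_{j=1}^s L(a_{j-1},b_j;D/f_j).
\]
The characteristic polynomials are \(D^s\) and \(D^s/A\), and
\[
  L_+/p^n\cong L_-/p^n\oplus[A].
\]
The same argument applied to \(A'\) gives \(L'_+\) and \(L'_-\), with \(s\)
replaced by some \(s'\). Here \(s=p^n\) and \(s'=2p^{n-1}\). Since
\([A]=[A']\), the modules \(L_+\oplus L'_-\) and \(L'_+\oplus L_-\) are
isomorphic modulo \(p^n\). Take for \(\gamma_1,\gamma_2\) the matrices of \(x\)
on these modules, in bases that correspond modulo \(p^n\).
\end{proof}

Now let \(M>1\) be any power of \(p\), and put \(q=pM\) and
\(\varphi=(p-1)M\). Let \(G=\langle g\rangle\) be cyclic of order \(q\), and let
\(H\) be its subgroup of order \(p\). Let \(V\) be a free \(\Lambda\)-module of
rank \(c\geq 1\) with an action of \(G/H\). We assume:
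\begin{itemize}
\item[\((*)\)] for every subgroup \(\Gamma\supseteq H\), of index \(m\) in
  \(G\), the operator \(\Tr_{\Gamma/H}\) has rank at least \(m-1\) on \(V_0\).
\end{itemize}

\begin{construction}\label{ambient}
Let \(\Phi_q\) be the \(q\)-th cyclotomic polynomial, and let
\(R=\Lambda[x]/(\Phi_q)\), with \(g\) acting as \(x\). Note that
\(\Tr_H=\Phi_q(g)\) kills \(R\). Put
\[
  \cY=\operatorname{Proj}\operatorname{Sym}_\Lambda R,\qquad
  \cZ=\cY\times\prod_{G\times\{1,\dots,c\}}\PP^1 .
\]
The group \(G\) acts on \(\cZ\) through its action on \(\cY\) and by permuting
the lines freely. We have \(H^0(\cY,\cO_\cY(1))=R\). Let \(\cL\) be the \(q\)-th
power of the equivariant very ample line bundle \(\cO(1;1,\dots,1)\) on \(\cZ\).
Put
\[
  \delta=2pq,\qquad \cM=\cO_\cY(1)\otimes\cL^{\delta}.
\]
Let \(F=\Lambda[G]\otimes_\Lambda V\) with the diagonal action, which is a free
\(\Lambda[G]\)-module of rank \(c\). Let \(E\) be the kernel of the map
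\(F\to V\) given by the augmentation. Finally put \(\cE=E\otimes_\Lambda\cM\), an
equivariant vector bundle of rank \((q-1)c\) on \(\cZ\).
\end{construction}

\begin{proposition}\label{bertini}
There is a \(G\)-invariant section of \(\cE\) whose zero scheme \(\cX\) is
smooth over \(\Lambda\) of relative dimension \(N=\varphi-1+c\).
\end{proposition}

\begin{proof}
Let \(S\subseteq H^0(\cZ_0,\cE_0)\) be the image of \(H^0(\cZ,\cE)^G\). We show
that a general \(s\in S\) is transverse to the zero section. Any invariant lift
of such an \(s\) then has the required property, by the Jacobian criterion and
because \(\cZ\) is proper over the local ring \(\Lambda\).

\smallskip\noindent\emph{Step 1: a supply of jets.}
Let \(z\) be a closed point of \(\cZ_0\), with image \(y\in\cY_0\) and stabilizer
\(\Gamma\). Let
\(J=\cM_0\otimes\cO_{\cZ_0,z}/\mathfrak{m}_z^2\) be the \(\Gamma\)-module of
first order jets of \(\cM_0\) at \(z\). The orbit of \(z\) has at most \(q\)
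points. So the first order jets of a section of
\(\cL_0^{\delta/p}=\cL_0^{2q}\), or of \(\cM_0\), can be prescribed arbitrarily
along the orbit. These sections lift to \(\cZ\), which is a product of
projective spaces.

For \(u\in E\) and \(w\in H^0(\cZ,\cM)\), the section \(\Tr_G(u\otimes w)\) is
invariant. Choosing \(w\) with zero jet at the other points of the orbit, we see
that \(S\) contains sections whose jet at \(z\) is
\begin{equation}\label{typeI}
  \Tr_\Gamma(u\otimes j),\qquad\text{for any }u\in E_0,\ j\in J.
\end{equation}
If \(\Gamma=1\), these span all jets. The usual Bertini count then shows that a
general \(s\in S\) is transverse at every point with trivial stabilizer.

For the rest of the proof let \(\Gamma\neq 1\), so that \(\Gamma\supseteq H\).
Let \(m\) be the index of \(\Gamma\), and let \(t=g^m\). For \(u\in F\),
\(e\in R\) and \(\eta\in H^0(\cZ,\cL^\delta)^H\), consider the invariant section
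\(\Tr_G(u\otimes e\eta)\) of \(F\otimes\cM\). Its image in \(V\otimes\cM\) is
zero, because \(H\) fixes \(V\) and \(\eta\), while \(\Tr_He=0\). Hence it is a
section of \(\cE\).

Choose an invariant section \(\ell\) of \(\cL\) with \(\ell(z)\neq 0\), for
instance the norm of a section of \(\cO(1;1,\dots,1)\) that vanishes nowhere on
the orbit. Choose \(\psi\in H^0(\cZ,\cL^{\delta/p})\) having the jet of
\(\ell^{\delta/p}\) at \(z\) and zero jet at the other points of the orbit, and
put \(\eta=\prod_{h\in H}h\psi\). Since \(H\) fixes every point of the orbit,
\(\eta\) has the jet of \(\ell^\delta\) at \(z\) and zero jet at the other
points. Identify \(R_0\) with a \(\Gamma\)-submodule of \(J\) by
\(e\mapsto e\ell^\delta\). We conclude that \(S\) contains sections whose jet at
\(z\) is
\begin{equation}\label{typeII}
  \Tr_\Gamma(u\otimes e),\qquad\text{for any }u\in F_0,\ e\in R_0.
\end{equation}

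The \(p\)-group \(\Gamma\) acts trivially on the line \(\cM_0(z)\). Therefore we
have a decomposition of \(\Gamma\)-modules
\[
  \mathfrak{m}_zJ=R'\oplus Q,
\]
where \(R'\subset R_0\) is the hyperplane of sections vanishing at \(y\), and
\(Q\) is the cotangent space of the product of the lines. The module \(Q\) is
free of rank \(mc\) over \(\kappa[\Gamma]\), and so is \(F_0\).

\smallskip\noindent\emph{Step 2: invariant linear forms.}
Suppose that \(s\in S\) vanishes at \(z\) and is not transverse there. Then the
equivariant map \(ds_z\colon E_0^\vee\to\mathfrak{m}_zJ\) has a nonzero kernel.
As \(\Gamma\) is a \(p\)-group, this kernel contains a nonzero element of
\[
  U=(E_0^\vee)^\Gamma .
\]
Since \(\Gamma\) is cyclic, we have
\(\dim U=\dim E_0^\Gamma\leq\dim F_0^\Gamma=mc\).

For \(\lambda\in U\) choose an extension \(\tilde\lambda\in F_0^\vee\). Put
\(h=t^{|\Gamma|/p}\), a generator of \(H\). The form \((h-1)\tilde\lambda\) does
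not depend on the extension, because \(H\) fixes \(V_0^\vee\subset F_0^\vee\).
Define
\[
  U'=\{\lambda\in U:(h-1)\tilde\lambda=0\}.
\]
We claim that \(U'\) has codimension at least \(m-1\) in \(U\). The form
\((t-1)\tilde\lambda\) vanishes on \(E_0\), so it lies in \(V_0^\vee\).
Conversely, every element of \(V_0^\vee\) is killed by \(\Tr_\Gamma\), since
\(H\) acts trivially on it. As \(F_0^\vee\) is free, such an element equals
\((t-1)\mu\) for some \(\mu\in F_0^\vee\), and then \(\mu|_{E_0}\in U\). Now
\(h-1=(t-1)^{|\Gamma|/p}\), so the image of
\(\lambda\mapsto(h-1)\tilde\lambda\) is
\[
  (t-1)^{|\Gamma|/p-1}V_0^\vee=\Tr_{\Gamma/H}V_0^\vee .
\]
The claim follows from \((*)\).

\smallskip\noindent\emph{Step 3: the number of conditions.}
Fix \(z\) and a nonzero \(\lambda\in U\). We claim that the equations
\[
  s(z)=0,\qquad ds_z(\lambda)=0
\]
impose at least \(2mc\) linear conditions on \(s\in S\), and at least
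\(2mc+m-1\) conditions if \(\lambda\notin U'\).

First, the jets \eqref{typeII} with \(e(y)\neq0\) show that the values \(s(z)\)
fill the space \(\Tr_\Gamma F_0\), of dimension \(mc\).

Second, take \eqref{typeI} with \(\lambda(u)=1\) and \(j\in Q\). Then \(s(z)=0\)
and \(ds_z(\lambda)=\Tr_\Gamma j\). These vectors fill \(\Tr_\Gamma Q\), which
also has dimension \(mc\).

Third, take \eqref{typeII} with \(e\in R'\). Then \(s(z)=0\) and
\[
  ds_z(\lambda)=\theta_ue\in R',\qquad\text{where }
  \theta_u=\sum_{\sigma\in\Gamma}\tilde\lambda(\sigma u)\,\sigma\in\kappa[\Gamma].
\]
We have \(\theta_{\tau u}=\tau^{-1}\theta_u\) for \(\tau\in\Gamma\). So the
elements \(\theta_u\) form an ideal of \(\kappa[\Gamma]\), whose dimension is
that of \(\kappa[\Gamma]\tilde\lambda\). If \(\lambda\notin U'\), then
\((t-1)^{|\Gamma|/p}\tilde\lambda\neq0\), and this dimension is at least
\(|\Gamma|/p+1\). The ideal therefore contains
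\((t-1)^{|\Gamma|-|\Gamma|/p-1}\). This element acts on
\(R_0=\kappa[x]/(x-1)^\varphi\) as \((x-1)^{\varphi-m}\), which has rank \(m\).
On the hyperplane \(R'\) it has rank at least \(m-1\). Since \(R'\cap Q=0\), the
three contributions add up, and the claim follows.

\smallskip\noindent\emph{Step 4: the dimension count.}
The \(\Gamma\)-fixed points of \(\cY_0\) form a \(\PP^{m-1}\), since
\(R_0/(t-1)R_0\) has dimension \(m\). So the \(\Gamma\)-fixed locus of \(\cZ_0\)
has dimension \(m-1+mc\). Consider pairs \((z,[\lambda])\), where \(z\) has
stabilizer \(\Gamma\) and \([\lambda]\) is a line in \(U\). The pairs with
\(\lambda\notin U'\) form a family of dimension at most
\[
  (m-1+mc)+(mc-1)<2mc+m-1 .
\]
By Step 2, those with \(\lambda\in U'\) form a family of dimension at most
\[
  (m-1+mc)+(mc-(m-1)-1)<2mc .
\]
In both cases the dimension is smaller than the number of conditions found in
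Step 3. Hence a general \(s\in S\) satisfies these conditions for no pair. There
are finitely many subgroups \(\Gamma\), so a general \(s\) is transverse
everywhere.
\end{proof}

Fix \(\cX\) as in Proposition~\ref{bertini}. It is a \(G\)-stable complete
intersection of ample divisors in \(\cZ\). We shall use the following
consequence of the Koszul resolution and Kodaira vanishing. If \(X'\) is a
complete intersection of ample divisors in a smooth projective variety \(X''\)
in characteristic zero, then
\begin{equation}\label{lefschetz}
  H^j(X'',\cO)\xrightarrow{\ \sim\ }H^j(X',\cO)\qquad\text{for }j<\dim X'.
\end{equation}
In particular \(H^0(X_i,\cO)=K\), and \(H^j(X_i,\cO)=0\) for \(0<j<N\).

Let \(P_i\) be the characteristic polynomial of \(g\) on \(V_i\). Since \(K\) is
unramified, \(P_i\) is a product of cyclotomic polynomials dividing \(x^M-1\).
Define
\begin{equation}\label{sum}
  \Sigma_i(V)=\sum_\zeta\frac{\zeta^{\varphi-1+c}}{\Phi_q'(\zeta)\,P_i(\zeta)},
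\end{equation}
where \(\zeta\) runs over the primitive \(q\)-th roots of unity.

\begin{proposition}\label{trace}
Let \(\nu=c!\,(\delta q^2)^c\). For \(i=1,2\) we have
\[
  1+(-1)^N\tr\bigl(g\mid H^N(X_i,\cO)\bigr)=\nu\,\Sigma_i(V).
\]
\end{proposition}

\begin{proof}
We extend scalars to \(\mathbb{C}\). The fixed points of \(g\) on \(Y_i\) are the
points \(y_\zeta\) given by \(x\mapsto\zeta\). At \(y_\zeta\), the element \(g\)
acts by \(\zeta\) on the fibre of \(\cO_\cY(1)\). Its eigenvalues on the
cotangent space are the \(\zeta'/\zeta\), for \(\zeta'\neq\zeta\) primitive. The
fixed locus of \(g\) on \(Z_i\) is the disjoint union of the varieties
\(Z_\zeta=\{y_\zeta\}\times(\PP^1)^c\). On \(Z_\zeta\) the bundle \(\cL\)
restricts to \(\cO(q^2,\dots,q^2)\), with trivial action because it is a
\(q\)-th power.

Write \(\rho\) for the regular representation of \(G\), and write \(\zeta\) also
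for the character \(g\mapsto\zeta\). The class of \(E_i\) is \(c\rho-V_i\), and
\(V_i\) contains no faithful character. So the invariant part of
\(\cE|_{Z_\zeta}\) is \(\cO(\delta q^2,\dots,\delta q^2)^{\oplus c}\). The
section defining \(X_i\) restricts to a section of this subbundle. The
restriction is still transverse, because a surjection of representations in
characteristic zero is surjective on invariants. Hence \(X_i\cap Z_\zeta\)
consists of exactly \(\nu\) points.

At each of these points, the cotangent space of \(X_i\) has class
\[
  \bigl(T^\vee_{y_\zeta}Y_i+c\rho\bigr)-\zeta^{-1}\bigl(c\rho-V_i^\vee\bigr)
  =T^\vee_{y_\zeta}Y_i+\zeta^{-1}V_i^\vee .
\]
The characteristic polynomial of \(g\) on \(V_i^\vee\) is again \(P_i\). So the
determinant of \(1-g\) on this cotangent space is
\[
  \prod_{\zeta'\neq\zeta}(1-\zeta'/\zeta)\cdot\zeta^{-c}P_i(\zeta)
  =\zeta^{-(\varphi-1+c)}\,\Phi_q'(\zeta)\,P_i(\zeta)\neq0 .
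\]
For an automorphism whose fixed points are all nondegenerate, the holomorphic
Lefschetz formula \cite{AB} says that \(\sum_j(-1)^j\tr(g\mid H^j(X_i,\cO))\) is
the sum of the inverses of these determinants. This is the assertion.
\end{proof}

It remains to make the two traces different and to turn the difference into a
Hodge number.

\begin{proposition}\label{choice}
Let \(M=p^{3n-1}\). There is a module \(V\) satisfying \((*)\) such that
\(\Sigma_1(V)\neq\Sigma_2(V)\) and \(\varphi-1+c\leq4p^{4n-1}-4\).
\end{proposition}

\begin{proof}
The matrices of Proposition~\ref{lattices} form a single matrix
\((\gamma_1,\gamma_2)\) over \(\Lambda\), and so they define a
\(\Lambda[G/H]\)-module. Let \(V'\) be its direct sum with \(\Lambda[G/H]\). Put
\(V=V'\oplus\Lambda^a\), with trivial action on \(\Lambda^a\). The summand
\(\Lambda[G/H]\) guarantees \((*)\).

Let \(w_\zeta\) be the difference of the terms indexed by \(\zeta\) in
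\(\Sigma_1(V')\) and \(\Sigma_2(V')\). The ratio of the two characteristic
polynomials of \(V'\) is \(A/A'\). We have \(A(\zeta)\neq A'(\zeta)\), because
\(A-A'\) is a nonzero rational polynomial of degree less than \(\varphi\).
Therefore \(w_\zeta\neq0\). By \eqref{sum},
\[
  \Sigma_1(V)-\Sigma_2(V)=\sum_\zeta w_\zeta\Bigl(\frac{\zeta}{\zeta-1}\Bigr)^{a}.
\]
The \(\varphi\) numbers \(\zeta/(\zeta-1)\) are distinct. By the Vandermonde
determinant, this sum is nonzero for some \(a\) with \(0\leq a\leq\varphi-1\).
For such an \(a\),
\[
  \varphi-1+c\leq(p^n+2p^{n-1}+2p-1)M-p^n-2\leq4p^nM-4. \qedhere
\]
\end{proof}

\begin{proposition}\label{quotient}
Suppose that \(V\) satisfies \((*)\) and that \(\Sigma_1(V)\neq\Sigma_2(V)\).
Let \(N=\varphi-1+c\) and \(d>N\). Then there is a smooth projective
\(\Lambda\)-scheme \(\cB\) of relative dimension \(d\), with geometrically
connected fibres, such that \(h^{0,N}(B_1)\neq h^{0,N}(B_2)\).
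\end{proposition}

\begin{proof}
The irreducible representations of \(G\) over \(K\) are the modules
\(K[x]/(\Phi_{p^j})\) with \(p^j\mid q\). Checking on these, we find that every
representation \(I\) of \(G\) over \(K\) satisfies
\[
  (p-1)\tr(g\mid I)=p\dim I^{G}-\dim I^{\langle g^p\rangle}.
\]
By Proposition~\ref{trace}, one of the groups \(\Gamma=G\) and
\(\Gamma=\langle g^p\rangle\) therefore satisfies
\begin{equation}\label{different}
  \dim H^N(X_1,\cO)^\Gamma\neq\dim H^N(X_2,\cO)^\Gamma .
\end{equation}

Let \(\cT\) be the projective space of \(\Lambda[\Gamma]^{d+1}\). The locus in
\(\cT_0\) where \(\Gamma\) does not act freely is the fixed locus of \(H\). Its
codimension is \((d+1)(|\Gamma|-|\Gamma|/p)>d\). Embed the quotient
\(\cS=(\cX\times\cT)/\Gamma\) in a projective space over \(\Lambda\). Let
\(\cU\subset\cS\) be the image of the open set on which \(\Gamma\) acts freely on
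the second factor. Then \(\cU\) is smooth over \(\Lambda\), and the complement of
\(\cU_0\) in \(\cS_0\) has codimension greater than \(d\).

A general linear subspace of codimension \(\dim\cS_0-d\) over \(\kappa\) misses
this complement and meets \(\cU_0\) transversally. Lift its equations to
\(\Lambda\), and let \(\cB\) be the resulting linear section of \(\cS\). By
properness \(\cB\) lies in \(\cU\) and is smooth of relative dimension \(d\).
Its preimage in \(\cX\times\cT\) is a \(\Gamma\)-torsor over \(\cB\), and it is a
complete intersection of ample divisors. So \eqref{lefschetz} gives
\[
  H^j(B_i,\cO)=H^j(X_i\times T_i,\cO)^\Gamma=H^j(X_i,\cO)^\Gamma
  \qquad\text{for }j<d .
\]
The case \(j=0\) shows that the generic fibres, and hence all fibres, are
geometrically connected. The case \(j=N\), together with \eqref{different},
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{outer}, except for its last sentence]
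Propositions~\ref{choice} and~\ref{quotient} give a scheme \(\cB\) over
\(\Lambda\). The ring \(\Lambda\) is the filtered union of the rings
\[
  \Lambda^{(f)}=W(\FF_{p^f})\times_{W_n(\FF_{p^f})}W(\FF_{p^f}).
\]
Hence \(\cB\) descends to a smooth projective \(\Lambda^{(f)}\)-scheme for some
\(f\). Its two base changes to \(W(\FF_{p^f})\) are the required schemes.
\end{proof}

\section{Complements and Remarks}

\subsection{Fourfolds for \(p=2\)}\label{two}

Let \(p=2\) and \(n=1\). Here the trivial character and the sign character are
already congruent, so much smaller data suffice. Take \(M=2\), so that \(q=4\)
and \(\varphi=2\). Let \(V=\Lambda^2\), with \(g\) acting by
\(\operatorname{diag}(1,\epsilon)\), where \(\epsilon=(1,-1)\in\Lambda\).
Condition \((*)\) is empty for \(\Gamma=G\). For \(\Gamma=H\) it asks that the
identity of \(V_0\) have rank at least \(1\). The scheme \(\cX\) has relative
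dimension \(N=3\).

We have \(P_1=(x-1)^2\) and \(P_2=x^2-1\). If \(\zeta^2=-1\), the term of
\eqref{sum} indexed by \(\zeta\) is \(-1/(2P_i(\zeta))\). This equals
\(1/(4\zeta)\) for \(i=1\), and \(1/4\) for \(i=2\). Thus
\[
  \Sigma_1(V)=0,\qquad\Sigma_2(V)=\tfrac12 .
\]
Proposition~\ref{quotient} and the descent argument above now give two liftings
with different \(h^{0,3}\) in every dimension \(d\geq4\). This completes the
proof of Theorem~\ref{outer}.

\subsection{Simply connected examples over \(\ZZ_p\)}\label{Zp}

\begin{proof}[Proof of Theorem~\ref{main}]
Take \(\cB\) over \(\Lambda^{(f)}\) as in the proof of Theorem~\ref{outer}, of
relative dimension \(N+1\). Note that \(d\geq N+4\). Choose \((a,b)\) with
\(a+b\) minimal such that
\[
  \Delta=h^{a,b}(B_1)-h^{a,b}(B_2)\neq0 .
\]
Then \(a+b\leq N\). Since \(\Lambda^{(f)}\) is finite \'etale over
\(\Lambda^{(1)}\), we may regard \(\cB\) as a smooth projective
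\(\Lambda^{(1)}\)-scheme. This multiplies the Hodge numbers of both generic
fibres by \(f\).

Embed the disjoint union of \(r-1\) copies of \(\cB\) in
\(\PP^s_{\Lambda^{(1)}}\), for some \(s\geq d\). For \(1\leq j\leq r\), base
change the first \(j-1\) copies along the first projection
\(\Lambda^{(1)}\to\ZZ_p\), and the remaining copies along the second. The
resulting subschemes of \(\PP^s_{\ZZ_p}\) are disjoint, because their special
fibres are. Let \(\cP_j\) be the blow-up of \(\PP^s_{\ZZ_p}\) along their union.
The centres are smooth over \(\ZZ_p\) and agree modulo \(p^n\). So the \(\cP_j\)
are smooth and projective, and they have a common reduction modulo \(p^n\). A
large multiple of the hyperplane class minus the exceptional divisor gives very
ample line bundles on the \(\cP_j\) that agree on this reduction.

The centres have codimension at least \(2\). The blow-up formula and the
minimality of \(a+b\) give
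\[
  h^{a+1,b+1}(\cP_j[1/p])=h^{a+1,b+1}(\cP_1[1/p])+(j-1)f\Delta ,
\]
and these \(r\) numbers are distinct.

By \cite[Theorem 1.1]{Poonen}, a smooth projective variety over \(\FF_p\) has
smooth hypersurface sections of every large degree. Choose one on the common
special fibre. By Serre vanishing, its equation lifts to the common reduction
modulo \(p^n\), and from there to each \(\cP_j\). Repeating this \(s-d\) times,
we obtain smooth projective schemes \(\cX_j\subseteq\cP_j\) of relative
dimension \(d\) that agree modulo \(p^n\). Since \(a+b+2<d\), the Lefschetz
hyperplane theorem shows that the generic fibres of \(\cX_j\) and \(\cP_j\) have
the same \(h^{a+1,b+1}\). It also shows that the geometric generic fibre of
\(\cX_j\) is connected and simply connected, because this holds for a blow-up of
projective space along a smooth centre.
\end{proof}

\subsection{Final Remarks}\label{final}

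Let \(d(p)\) be the least relative dimension of a pair of smooth proper schemes
over some \(W(k)\), with \(k\) perfect of characteristic \(p\), that have
isomorphic special fibres and different generic Hodge numbers. Li's question
asks whether \(d(p)\) is finite.

\begin{proposition}
We have \(\max(3,p)\leq d(p)\leq4p^3-3\), and \(d(2)\leq4\).
\end{proposition}

\begin{proof}
The upper bounds are the case \(n=1\) of Theorem~\ref{outer}. The lower bounds
are known. Curves and surfaces are excluded by \cite[Proposition 3.8]{Li18}. By
the work of Fontaine--Messing and Kato \cite{FM,Kato}, as recalled in
\cite{Li22}, the special fibre of a smooth proper \(W(k)\)-scheme determines the
Hodge numbers of the generic fibre in total degree at most \(p-2\). In relative
dimension at most \(p-1\), Serre duality then determines all Hodge numbers
outside the middle degree. The constancy of \(\chi(\Omega^i)\) determines the
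rest.
\end{proof}

\begin{remark}
For odd \(p\), the cubic order of the upper bound cannot be improved by choosing
better \(\ZZ_p\)-lattices in Construction~\ref{ambient}. The indecomposable
\(\ZZ_p[\ZZ/p]\)-lattices are \(\ZZ_p\), \(\ZZ_p[\zeta_p]\) and
\(\ZZ_p[\ZZ/p]\) \cite[\S34]{CR}. They reduce to single Jordan blocks of the
distinct sizes \(1\), \(p-1\) and \(p\). So a \(\ZZ_p[\ZZ/p]\)-lattice is
determined by its reduction. This forces \(M\geq p^2\), and therefore
\(N\geq\varphi\geq p^3-p^2\).
\end{remark}

We have not been able to close the gap between the two bounds.

\begin{question}
Is \(d(p)\) bounded by a linear function of \(p\)? Is \(d(2)\) equal to \(3\) or
to \(4\)?
\end{question}

\end{document}
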